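\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\la}{\lambda}
\newcommand{\Real}{\operatorname{\mathfrak{Re}}}
\newcommand{\Imag}{\operatorname{\mathfrak{Im}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A one-site recursion for two-layer processes]{A one-site recursion for two-layer Schur and Whittaker processes}
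\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barraquand expressed as contour integrals the multipoint Laplace transforms of the
stationary measures of geometric last passage percolation and of the log-gamma polymer
in a strip. We give a short proof of these formulas, which is the same for both models.
Adding a site to the strip acts on the Laplace transform as an integral operator in the
left boundary parameter, and Barnes' first lemma provides the eigenfunctions of this
operator. The proof covers inhomogeneous parameters and the analytic continuation in
the boundary parameters. It uses no symmetric functions, no Plancherel theorem for
Whittaker functions and no RSK correspondence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preface}
For a random system placed between two boundaries, finding the stationary measure and
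computing with it are separate problems. For the open asymmetric simple exclusion
process, the first was solved by the matrix product ansatz \cite{DEHP}. The solution was
later turned into multipoint integrals \cite{BW17}, which led to the stationary measure
of the open KPZ equation \cite{CK}. For geometric last passage percolation (LPP) and the
log-gamma polymer in a strip, the first problem was solved by Barraquand, Corwin and
Yang \cite{BCY}, and the second by Barraquand \cite[Theorems 1.10 and 1.11]{Bar}. His
contour integrals have since been used to study wide strips \cite{BSW,BW26,Ouy}.

\medskip
We know of three earlier derivations. The original one \cite{Bar} expands skew Schur and
Whittaker functions by orthogonality, sums over the two-layer process with identities of
Cauchy and Littlewood type, and then reduces $2k$ integrals to $k$. It treats the two
models separately. For LPP, Bryc, Szpojankowski and Weso{\l}owski \cite{BSW} develop a
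calculus of free Askey--Wilson functionals and prove the formula by recursions. For the
polymer, Bryc and Weso{\l}owski \cite{BW26} first represent the Laplace transform through
independent $\mathrm{Beta}_{II}$ variables, and then use integrals of Barnes type.

\medskip
The proof given here is an induction on the width of the strip. It starts from the
definition of the stationary measure and needs no intermediate representation. In the
language of the polymer, it has two steps.
\begin{enumerate}
\item Let $W_N(u)$ be the Laplace transform for width $N$, suitably unnormalized and
viewed as a function of the left boundary parameter $u$. The Mellin--Barnes form of the
binomial theorem detaches the first site and gives
\[
W_N(u)=\Gamma(\alpha+u)\int\frac{ds}{2\I\pi}\,\Gamma(u-s)\,\Gamma(\alpha+2t-s)\,W_{N-1}(s),
\]
where $\alpha$ is the bulk parameter and $t$ is the Laplace variable of that site.
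\item By Barnes' first lemma, $u\mapsto\Gamma(u-t+z)\Gamma(u-t-z)$ is an eigenfunction of
this operator, with eigenvalue $\Gamma(\alpha+t+z)\Gamma(\alpha+t-z)$. A classical beta
integral starts the induction and converts the eigenfunctions for one value of $t$ into
those for the next.
\end{enumerate}
For LPP, one reads the same lines with $1/(1-e^{-\theta})$ in place of $\Gamma(\theta)$.

\subsection{Definitions of the models}
Fix $N\geq1$. Both models are built from independent weights $\omega_{n,m}$ on the strip
$\{(n,m)\in\Z^2: m\leq n\leq m+N\}$, and from initial data on the row $m=0$. In the
recursions below, a term indexed by a point outside the strip is omitted.

\begin{definition}[LPP]\label{def:LPP}
Let $0<a<1$ and $0\leq c_1,c_2<1/a$. The weights are geometric, with parameter $ac_1$ if
$n=m$, $ac_2$ if $n=m+N$, and $a^2$ otherwise. For $m\geq1$, set
$G(n,m)=\omega_{n,m}+\max\{G(n-1,m),G(n,m-1)\}$.
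\end{definition}

\begin{definition}[Log-gamma polymer]\label{def:LG}
Let $\alpha>0$ and $u,v>-\alpha$. The weights are inverse gamma, with parameter
$\alpha+u$ if $n=m$, $\alpha+v$ if $n=m+N$, and $2\alpha$ otherwise. For $m\geq1$, set
$e^{H(n,m)}=\omega_{n,m}\big(e^{H(n-1,m)}+e^{H(n,m-1)}\big)$.
\end{definition}

The profiles $\big(G(m+j,m)-G(m,m)\big)_{0\leq j\leq N}$ form a Markov chain indexed by
$m$, and so do those of $H$.

\subsection{Probabilistic description of stationary measures}
Consider two paths $L_1,L_2$ on $\{0,\dots,N\}$ that start at $0$, with increments
$\xi_j=L_1(j)-L_1(j-1)$ and $\eta_j=L_2(j)-L_2(j-1)$. Put
\begin{equation}\label{eq:M}
M=\bigoplus_{j=1}^N\big(\xi_1+\dots+\xi_{j-1}+\eta_{j+1}+\dots+\eta_N\big),
\end{equation}
where $x\oplus y=\min\{x,y\}$ for LPP and $x\oplus y=-\log(e^{-x}+e^{-y})$ for the
polymer. This is the endpoint of the Pitman transform, denoted
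$\mathbf L_1\otimes\mathbf L_2(N)$ in \cite{Bar}.

\begin{definition}\label{def:stat}
The probability measure $\mathbb P_{\rm Geo}$ gives to $(\xi,\eta)\in\Z_{\geq0}^{2N}$ a
mass proportional to
\begin{equation}\label{eq:PGeo}
a^{L_1(N)+L_2(N)}\,c_1^{L_2(N)-M}\,c_2^{L_1(N)-M},
\end{equation}
with $0^0=1$. The probability measure $\mathbb P_{\rm LG}$ on $\R^{2N}$ has a density
proportional to
\begin{equation}\label{eq:PLG}
e^{(u+v)M}\prod_{j=1}^N
\exp\big(-(\alpha+v)\xi_j-e^{-\xi_j}-(\alpha+u)\eta_j-e^{-\eta_j}\big).
\end{equation}
\end{definition}

By \cite[Theorems 1.3 and 1.6]{BCY}, the law of $L_1$ is in each case the stationary
measure of the chain. This fact only motivates what follows: the theorems are statements
about \eqref{eq:PGeo} and \eqref{eq:PLG}.

\subsection{Main results}
Fix integers $0=x_0<x_1<\dots<x_k=N$. An expression containing signs $\pm$ stands for the
product over all choices of these signs. We begin with LPP, for which we write
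\[
\phi(z,b)=\frac1{1-bz},\qquad
\m_{\rm Geo}(dz)=\frac{(1-z^2)(1-z^{-2})}{2}\,\frac{dz}{2\I\pi z},
\]
and integrate along the positively oriented unit circle.

\begin{theorem}[{\cite[Theorem 1.10]{Bar}}]\label{th:LPP}
Let $0<t_1<\dots<t_k<1/a$. If $c_1<\min\{1,t_1\}$ and $c_2<\min\{1,1/t_k\}$, then
\begin{multline}\label{eq:LPP}
\E_{\rm Geo}\Big[\prod_{i=1}^k t_i^{2(L_1(x_i)-L_1(x_{i-1}))}\Big]
=\frac1{\mathcal Z_{\rm Geo}}\oint\m_{\rm Geo}(dz_1)\cdots\oint\m_{\rm Geo}(dz_k)\,
\phi\Big(z_1^{\pm1},\frac{c_1}{t_1}\Big)\phi(z_k^{\pm1},c_2t_k)\\
\times\prod_{i=1}^k\phi(z_i^{\pm1},at_i)^{x_i-x_{i-1}}
\prod_{i=1}^{k-1}\Big(1-\frac{t_i^2}{t_{i+1}^2}\Big)
\phi\Big(z_i^{\pm1}z_{i+1}^{\pm1},\frac{t_i}{t_{i+1}}\Big),
\end{multline}
where
$\mathcal Z_{\rm Geo}=\oint\m_{\rm Geo}(dz)\,\phi(z^{\pm1},c_1)\phi(z^{\pm1},c_2)\phi(z^{\pm1},a)^N$.

For all $c_1,c_2\in[0,1/a)$ with $at_k^2c_2<1$, the expectation is finite and equals the
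analytic continuation of the right-hand side in $c_1$ and $c_2$, taken in either order.
\end{theorem}

For the polymer, we integrate along $\I\R$ against
$\m_{\rm LG}(dz)=\frac1{2\Gamma(\pm2z)}\frac{dz}{2\I\pi}$.

\begin{theorem}[{\cite[Theorem 1.11]{Bar}}]\label{th:LG}
Let $t_1>\dots>t_k>-\alpha$. If $u>\max\{0,t_1\}$ and $v>\max\{0,-t_k\}$, then
\begin{multline}\label{eq:LG}
\E_{\rm LG}\Big[\prod_{i=1}^k e^{-2t_i(L_1(x_i)-L_1(x_{i-1}))}\Big]
=\frac1{\mathcal Z_{\rm LG}}\int\m_{\rm LG}(dz_1)\cdots\int\m_{\rm LG}(dz_k)\,
\Gamma(u-t_1\pm z_1)\\
\times\Gamma(v+t_k\pm z_k)\prod_{i=1}^k\Gamma(\alpha+t_i\pm z_i)^{x_i-x_{i-1}}
\prod_{i=1}^{k-1}\frac{\Gamma(t_i-t_{i+1}\pm z_i\pm z_{i+1})}{\Gamma(2t_i-2t_{i+1})},
\end{multline}
where
$\mathcal Z_{\rm LG}=\int\m_{\rm LG}(dz)\,\Gamma(u\pm z)\Gamma(v\pm z)\Gamma(\alpha\pm z)^N$.

For all $u,v>-\alpha$ with $\alpha+v+2t_k>0$, the expectation is finite and equals the
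analytic continuation of the right-hand side in $u$ and $v$, taken in either order.
\end{theorem}

Both theorems are proved in Section \ref{sec:proofmain}. The inhomogeneous versions
\cite[Theorems 2.2 and 3.2]{Bar} are Corollary \ref{cor:twolayer} below.

\begin{remark}
In \cite{Bar}, the continuation for the polymer is stated under the assumption
$2t_k>-\alpha+\max\{|u|,|v|\}$. This implies $\alpha+t_k>0$ and $\alpha+v+2t_k>0$, so
Theorem \ref{th:LG} contains that statement. We have corrected two misprints of the
introduction of \cite{Bar}, a sign in the kernel $K_{\rm LG}$ and a factor $2\I\pi$ in
$\mathcal Z_{\rm Geo}$, in agreement with the body of that paper.
\end{remark}

\begin{remark}
The closest earlier works are \cite{BSW} and \cite{BW26}. Proving the LPP formula by a
recursion is the idea of \cite{BSW}, and Barnes-type integrals were brought to the
polymer formula in \cite{BW26}. Those papers also make the analytic continuation
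explicit, which we do not attempt. Our account of their proofs follows their authors'
summaries, and individual steps below may have counterparts there. The simplification we
propose is the direct recursion \eqref{eq:recursion}. It removes the auxiliary functionals
and random variables, handles both models and inhomogeneous parameters together, and
leaves only textbook integrals to be evaluated.
\end{remark}

\begin{remark}
Two further ideas come from elsewhere. The eigenfunction relation \eqref{eq:eigen} is a
Mellin-space form of the action of the Baxter operator on $\mathfrak{gl}_2$ Whittaker
functions \cite{GLO}; recursions of Barnes type for Mellin transforms of Whittaker
functions appear in \cite{Sta}. The relation \eqref{eq:shift} expresses that the
transition kernel of the continuous dual Hahn process \cite{CK} has total mass one.
\end{remark}

\subsection{Outline of the rest of the paper}
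Section \ref{sec:twolayer} introduces a notation common to the two models, states three
classical integrals, and deduces all the results from them. The central argument is in
Section \ref{sec:proofgeneral}. Section \ref{sec:classical} recalls proofs of the three
integrals, so that the paper is self-contained. A reader who accepts them may skip it.

\section{Two-layer Schur and Whittaker processes}\label{sec:twolayer}

\subsection{Background on Barnes integrals}
From now on, every statement holds for both columns of the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 &\text{LPP}&\text{polymer}\\ \hline
\G,\ dx&\Z,\ \text{counting measure}&\R,\ \text{Lebesgue measure}\\
w(x)&\mathbf 1_{x\geq0}&\exp(-e^{-x})\\
\gamma(\theta)&1/(1-e^{-\theta})&\Gamma(\theta)\\
\text{contour }\cC&[-\I\pi,\I\pi]&\I\R
\end{array}
\]
Thus $\gamma(\theta)=\int_\G w(x)e^{-\theta x}dx$ for $\Real\theta>0$. The operation
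$\oplus$ commutes with translations, and
\begin{equation}\label{eq:oplus}
w(x)w(y)=w(x\oplus y),\qquad \min\{x,y\}-\log2\leq x\oplus y\leq\min\{x,y\}.
\end{equation}
For $z,z'\in\cC$, we set
\[
\m(dz)=\frac1{2\gamma(\pm2z)}\frac{dz}{2\I\pi},\qquad
K_\theta(z,z')=\frac{\gamma(\theta\pm z\pm z')}{\gamma(2\theta)}.
\]
In the LPP case, the parameters are related by $a=e^{-\alpha}$, $c_1=e^{-u}$,
$c_2=e^{-v}$, and the variables $t_i,z_i$ of Theorem \ref{th:LPP} are the $e^{-t_i}$,
$e^{z_i}$ of this section. Then $\m$ becomes $\m_{\rm Geo}$, and $\gamma(\theta\pm z)$
becomes $\phi(e^{\pm z},e^{-\theta})$.

\begin{lemma}\label{lem:classical}
Let $A,B\in\G$. If $\Real p,\Real p'>\sigma>-\Real q,-\Real q'$, then
\begin{equation}\label{eq:MB}
\int_{\sigma+\cC}\frac{ds}{2\I\pi}\,\gamma(p-s)\gamma(q+s)\,e^{(p-s)A+(q+s)B}
=\gamma(p+q)\,e^{(p+q)(A\oplus B)},
\end{equation}
\begin{equation}\label{eq:Barnes}
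\int_{\sigma+\cC}\frac{ds}{2\I\pi}\,\gamma(p-s)\gamma(p'-s)\gamma(q+s)\gamma(q'+s)
=\frac{\gamma(p+q)\gamma(p+q')\gamma(p'+q)\gamma(p'+q')}{\gamma(p+p'+q+q')}.
\end{equation}
If $\Real p,\Real q,\Real r>0$, then
\begin{equation}\label{eq:beta}
\int_\cC\m(dz)\,\gamma(p\pm z)\gamma(q\pm z)\gamma(r\pm z)
=\gamma(p+q)\gamma(p+r)\gamma(q+r).
\end{equation}
\end{lemma}

For $\gamma=\Gamma$, these are the Mellin--Barnes integral for a binomial, Barnes' first
lemma \cite{Barnes}, and the three-parameter case of the de Branges--Wilson integral
\cite{dB,Wil}; see \cite[Sections 2.4 and 3.6]{AAR}. In the LPP case they are integrals of
rational functions over a circle.

\subsection{General definition of the two-layer processes}

\begin{definition}[\cite{BCY,Bar}]\label{def:twolayer}
Let $\alpha_1,\dots,\alpha_N>0$, and let $u,v>-\min_j\alpha_j$ satisfy $u+v>0$. The
two-layer process is the random sequence $\la^0,\dots,\la^N\in\G^2$ with $\la_2^0=0$ and
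density
\[
\frac1{\mathcal Z}\,e^{-u(\la_1^0-\la_2^0)-v(\la_1^N-\la_2^N)}
\prod_{j=1}^N e^{-\alpha_j(\xi_j+\eta_j)}\,w(\xi_j)\,w(\eta_j)\,w(\la_1^{j-1}-\la_2^j),
\]
where $(\xi_j,\eta_j)=\la^j-\la^{j-1}$.
\end{definition}

The $j$th factor is a one-variable skew Schur or skew Whittaker function, whence the
names. By \eqref{eq:oplus},
$\prod_jw(\la_1^{j-1}-\la_2^j)=w(\la_1^0+M-\eta_1-\dots-\eta_N)$. Integrating out
$\la_1^0$, as in \cite{BCY}, we find that the increments have density
\begin{equation}\label{eq:increments}
\frac{\gamma(u+v)}{\mathcal Z}\,e^{(u+v)M}
\prod_{j=1}^Nw(\xi_j)w(\eta_j)\,e^{-(\alpha_j+v)\xi_j-(\alpha_j+u)\eta_j}.
\end{equation}
When all $\alpha_j$ equal $\alpha$, this is \eqref{eq:PGeo} or \eqref{eq:PLG}.

\subsection{Exact integral formulas}
We now allow $u$, $v$, the $\alpha_j$ and the $t_i$ to be complex. For
$x_{i-1}<j\leq x_i$, let $\tau_j=t_i$ and $\beta_j=\alpha_j+2\tau_j$. The unnormalized
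Laplace transform is
\begin{equation}\label{eq:F}
F(u)=\int_{\G^{2N}}e^{(u+v)M}\,d\nu_u,\qquad
d\nu_u=\prod_{j=1}^Nw(\xi_j)w(\eta_j)\,e^{-(\beta_j+v)\xi_j-(\alpha_j+u)\eta_j}\,d\xi_j\,d\eta_j.
\end{equation}
We write $F_0(u)$ for its value when all $t_i$ vanish. The contour integral is
\begin{multline}\label{eq:J}
J(u)=\int_{\cC^k}\m(dz_1)\cdots\m(dz_k)\,\gamma(u-t_1\pm z_1)\,\gamma(v+t_k\pm z_k)\\
\times\prod_{i=1}^k\prod_{j=x_{i-1}+1}^{x_i}\gamma(\alpha_j+t_i\pm z_i)
\prod_{i=1}^{k-1}K_{t_i-t_{i+1}}(z_i,z_{i+1}).
\end{multline}

\begin{theorem}\label{th:general}
Assume that
\begin{equation}\label{eq:hyp}
\Real u>\Real t_1>\dots>\Real t_k>-\Real v,\qquad
\Real(\alpha_j+\tau_j)>0\quad(1\leq j\leq N).
\end{equation}
Then both integrals converge absolutely, and $\gamma(u+v)F(u)=J(u)$.
\end{theorem}

\begin{corollary}\label{cor:twolayer}
In Definition \ref{def:twolayer}, assume $u,v>0$. Then
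\[
\mathcal Z=\int_\cC\m(dz)\,\gamma(u\pm z)\gamma(v\pm z)\prod_{j=1}^N\gamma(\alpha_j\pm z),
\]
and under \eqref{eq:hyp} we have
$\E\big[\prod_{i=1}^ke^{-2t_i(\la_1^{x_i}-\la_1^{x_{i-1}})}\big]=J(u)/\mathcal Z$.
\end{corollary}

\begin{proof}
By \eqref{eq:increments}, $\mathcal Z=\gamma(u+v)F_0(u)$ and the expectation is
$\gamma(u+v)F(u)/\mathcal Z$. Apply Theorem \ref{th:general} to $F$, and to $F_0$ with
$k=1$ and $t_1=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:general}}\label{sec:proofgeneral}
For $N=1$ we have $M=0$, so that
\begin{equation}\label{eq:N1}
F(u)=\gamma(\alpha_1+u)\gamma(\beta_1+v).
\end{equation}
For $N\geq2$, a tilde marks the objects attached to the sites $2,\dots,N$, which keep
their parameters $\alpha_j,\tau_j$. Separating the term $j=1$ in \eqref{eq:M} gives
\[
M=A\oplus B,\qquad A=\eta_2+\dots+\eta_N,\qquad B=\xi_1+\widetilde M.
\]
Replace $e^{(u+v)M}$ in \eqref{eq:F} by $e^{(u-s)A+(v+s)B}$. The variables $\xi_1,\eta_1$
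then decouple, and $u$ becomes $s$ in the weights of $\eta_2,\dots,\eta_N$. Hence
\begin{equation}\label{eq:peel}
\int e^{(u-s)A+(v+s)B}\,d\nu_u=\gamma(\alpha_1+u)\,\gamma(\beta_1-s)\,\widetilde F(s).
\end{equation}
This integral converges absolutely provided that $\Real(\alpha_1+u)>0$,
$\Real s<\Real\beta_1$, and $\widetilde F(s)$ converges absolutely. We use
\eqref{eq:peel} twice, first to bound $F$ and then to compute it.

\begin{lemma}\label{lem:conv}
The integral $F(u)$ converges absolutely if the numbers $\alpha_j+u$ and $\beta_j+v$ for
all $j$, and $\beta_i+\alpha_j$ for all $i<j$, have positive real parts. This is the case
under \eqref{eq:hyp}.
\end{lemma}

\begin{proof}
We may take all parameters real. We use induction on $N$, starting from \eqref{eq:N1}.
For $N\geq2$, let $s_-=-\min_{j\geq2}\alpha_j$. The assumptions give $s_-<\beta_1$,
$s_-<u$ and $-v<\beta_1$. By induction, \eqref{eq:peel} is finite for
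$s\in(s_-,\beta_1)$.

If $u+v\geq0$, we can choose such an $s$ in $[-v,u]$. Since $M\leq\min\{A,B\}$, we have
$e^{(u+v)M}\leq e^{(u-s)A+(v+s)B}$. If $u+v<0$, both $u$ and $-v$ lie in $(s_-,\beta_1)$.
By \eqref{eq:oplus},
$e^{(u+v)M}\leq2^{-(u+v)}\big(e^{(u+v)A}+e^{(u+v)B}\big)$, and these two terms correspond
to $s=-v$ and $s=u$. In both cases $F(u)<\infty$.

Finally, \eqref{eq:hyp} gives $\alpha_j+u>\alpha_j+\tau_j>0$ and
$\beta_j+v>\alpha_j+\tau_j>0$, as well as
$\beta_i+\alpha_j\geq(\alpha_i+\tau_i)+(\alpha_j+\tau_j)>0$ for $i<j$.
\end{proof}

Under \eqref{eq:hyp}, we can fix $\sigma$ with
$\Real t_1<\sigma<\min\{\Real u,\Real\beta_1\}$. For $\Real s=\sigma$, the sites
$2,\dots,N$ again satisfy \eqref{eq:hyp}, with $s$ in place of $u$.

\begin{proposition}\label{prop:recursion}
Under \eqref{eq:hyp}, for $N\geq2$,
\begin{equation}\label{eq:recursion}
\gamma(u+v)F(u)=\gamma(\alpha_1+u)\int_{\sigma+\cC}\frac{ds}{2\I\pi}\,
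\gamma(u-s)\gamma(\beta_1-s)\;\gamma(s+v)\widetilde F(s).
\end{equation}
\end{proposition}

\begin{proof}
Integrate \eqref{eq:MB}, with $(p,q)=(u,v)$, against $\nu_u$, and use \eqref{eq:peel}.
Fubini's theorem applies: $\gamma(u-s)\gamma(v+s)$ is integrable on $\sigma+\cC$, while
the modulus of the integrand in \eqref{eq:peel} does not depend on $\Imag s$ and is
integrable by Lemma \ref{lem:conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
We use induction on $N$. For $N=1$, the claim follows from \eqref{eq:N1} and from
\eqref{eq:beta} with $(p,q,r)=(u-t_1,v+t_1,\alpha_1+t_1)$.

Let $N\geq2$. Write \eqref{eq:J} as
\[
J(u)=\int_\cC\m(dz_1)\,\gamma(u-t_1\pm z_1)\,\gamma(\alpha_1+t_1\pm z_1)\,R(z_1),
\]
where $R$ is the product of all the other factors, integrated over $z_2,\dots,z_k$. It
does not depend on $u$. For $\Real s=\sigma$, we have
\begin{equation}\label{eq:Jtilde}
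\widetilde J(s)=\int_\cC\m(dz_1)\,\gamma(s-t_1\pm z_1)\,R(z_1).
\end{equation}
If $x_1\geq2$, this is the definition of $\widetilde J$. If $x_1=1$, then $z_1$ enters $R$
only through $K_{t_1-t_2}$, and \eqref{eq:Jtilde} follows from
\begin{equation}\label{eq:shift}
\int_\cC\m(dz_1)\,\gamma(s-t_1\pm z_1)\,K_{t_1-t_2}(z_1,z_2)=\gamma(s-t_2\pm z_2),
\end{equation}
which is \eqref{eq:beta} with $(p,q,r)=(s-t_1,\,t_1-t_2+z_2,\,t_1-t_2-z_2)$.

By induction, $\gamma(s+v)\widetilde F(s)=\widetilde J(s)$. Insert \eqref{eq:Jtilde} in
\eqref{eq:recursion} and integrate over $s$ first. Barnes' lemma \eqref{eq:Barnes}, with
$(p,p',q,q')=(u,\beta_1,z_1-t_1,-z_1-t_1)$, reads
\begin{equation}\label{eq:eigen}
\gamma(\alpha_1+u)\int_{\sigma+\cC}\frac{ds}{2\I\pi}\,\gamma(u-s)\gamma(\beta_1-s)\,
\gamma(s-t_1\pm z_1)=\gamma(\alpha_1+t_1\pm z_1)\,\gamma(u-t_1\pm z_1).
\end{equation}
Therefore $\gamma(u+v)F(u)=J(u)$.

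It remains to justify the exchanges of integrals. For LPP, the integrands are continuous
and the contours are compact. For the polymer, put $y_i=|z_i|$ and apply Stirling's
formula, ignoring factors polynomial in the $y_i$ and in $|\Imag s|$. The density of
$\m(dz_i)$ is at most $e^{2\pi y_i}$. Each factor $\gamma(\theta\pm z_i)$, including the
one with $\theta=s-t_1$, is at most $e^{-\pi y_i}$. Each kernel is at most
$e^{-2\pi\max\{y_i,y_{i+1}\}}\leq e^{-3\pi y_i/2-\pi y_{i+1}/2}$. In \eqref{eq:J} and in
\eqref{eq:Jtilde}, this leaves a decay $e^{-\pi y_i/2}$ or better in every variable $z_i$.
The factor $\gamma(u-s)\gamma(\beta_1-s)$ supplies the decay $e^{-\pi|\Imag s|}$.
\end{proof}

\subsection{Proof of Theorems \ref{th:LPP} and \ref{th:LG}}\label{sec:proofmain}
Take $\alpha_j=\alpha>0$ for all $j$, and fix real numbers $t_1>\dots>t_k>-\alpha$. For
LPP, assume for now that $c_1,c_2>0$. By Definition \ref{def:stat}, the expectation in
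either theorem is $F(u)/F_0(u)$. On the quadrant
\[
\mathcal D_0=\{u>\max\{0,t_1\},\ v>\max\{0,-t_k\}\},
\]
Corollary \ref{cor:twolayer} gives \eqref{eq:LPP} and \eqref{eq:LG}, with the stated
normalization constants.

By Lemma \ref{lem:conv}, $F$ and $F_0$ converge absolutely whenever $(\Real u,\Real v)$
lies in the larger quadrant
\[
\mathcal D=\{u>-\alpha,\ v>\max\{-\alpha,-\alpha-2t_k\}\}.
\]
As functions of $(u,v)$ they are Laplace transforms of positive measures, so they are
holomorphic there. Moreover $F_0>0$ on $\mathcal D$. Hence $F/F_0$ is real-analytic on
$\mathcal D$. Since $\mathcal D$ is a product of intervals, $F/F_0$ is the continuation of
its restriction to $\mathcal D_0$, whichever variable is continued first. For LPP, the
conditions defining $\mathcal D$ read $ac_1<1$, $ac_2<1$ and $at_k^2c_2<1$, as required.

Only the values $c_1=0$ or $c_2=0$ remain. By \eqref{eq:M},
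$M\leq\min\{L_1(N),L_2(N)\}$ for LPP. So by \eqref{eq:PGeo}, $F$ and $F_0$ are power series
in $c_1,c_2$ with nonnegative coefficients, and $F_0\geq1$. They converge on $\mathcal D$,
hence $F/F_0$ is also analytic at $c_1=0$ and at $c_2=0$. The contour integrals are
continuous at these values, so the formulas extend to them. The same argument applies to
Corollary \ref{cor:twolayer}. \qed

\section{Proof of the classical identities}\label{sec:classical}
This section proves Lemma \ref{lem:classical}. Neither the identities nor the methods are
new.

\subsection{Proof of \eqref{eq:MB}}
We have $\int_\G w(x+B)e^{-(q+s)x}dx=\gamma(q+s)e^{(q+s)B}$, and this is integrable on
$\sigma+\cC$. Fourier inversion on $\G$ gives
\[
w(x+B)e^{-qx}=\int_{\sigma+\cC}\frac{ds}{2\I\pi}\,\gamma(q+s)e^{(q+s)B}e^{sx}.
\]
Multiply by $w(x+A)e^{-px}$, integrate over $x$, and use
$w(x+A)w(x+B)=w\big(x+(A\oplus B)\big)$. \qed

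\subsection{Proof of \eqref{eq:Barnes}}
Multiply \eqref{eq:MB} by $w(A)w(B)e^{-(p+q')A-(p'+q)B}$ and integrate over $A$ and $B$.
The left-hand side becomes that of \eqref{eq:Barnes}. The right-hand side becomes
$\gamma(p+q)S(p+q)$, where
\[
S(\theta)=\int_{\G^2}w(A\oplus B)\,e^{\theta(A\oplus B)-(p+q')A-(p'+q)B}\,dA\,dB.
\]
The change of variables $(A,B)\mapsto(A\oplus B,A-B)$ preserves the measure and factorizes
the integrand. It shows that $S(\theta)=C\gamma(p+p'+q+q'-\theta)$, with $C$ independent of
$\theta$. The value $S(0)=\gamma(p+q')\gamma(p'+q)$ determines $C$, and \eqref{eq:Barnes}
follows. \qed

\subsection{Proof of \eqref{eq:beta}}
For LPP, let $\zeta=e^z$ and $\phi_b=\phi(\zeta^{\pm1},b)$ for $|b|<1$. Then
$\m(dz)=-\frac12(\zeta-\zeta^{-1})^2\frac{d\zeta}{2\I\pi\zeta}$ and
$(\zeta-\zeta^{-1})\phi_b=\sum_{n\geq0}b^n(\zeta^{n+1}-\zeta^{-n-1})$, so that
$\int\phi_{b_1}\phi_{b_2}\,d\m=1/(1-b_1b_2)$. Integrating the partial fraction identity
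$(b_2-b_3)(1-b_2b_3)\phi_{b_2}\phi_{b_3}=b_2\phi_{b_2}-b_3\phi_{b_3}$ against
$\phi_{b_1}\,d\m$ gives
\[
\int\phi_{b_1}\phi_{b_2}\phi_{b_3}\,d\m=\prod_{i<j}\frac1{1-b_ib_j}
\]
for $b_2\neq b_3$, and then for $b_2=b_3$ by continuity.

For the polymer, we use a recurrence in one parameter, as in \cite{KM}. Both sides of
\eqref{eq:beta} are holomorphic, so we may assume $p,q,r>0$ and $q+r<1$. Call the integral
$T(p)$, and set
\[
f(z)=\frac{\Gamma(p\pm z)\Gamma(q\pm z)\Gamma(r\pm z)}{\Gamma(\pm2z)},\qquad
P(z)=(p+z)(q+z)(r+z).
\]
The function $g(z)=f(z)P(-z)/z$ is holomorphic and decays exponentially in the strip
$0\leq\Real z\leq1$, and $g(z+1)=f(z)P(z)/z$. By Cauchy's theorem, the function
$g(z+1)-g(z)=2f(z)(z^2+pq+pr+qr)$ has integral zero over $\I\R$. Since
$\Gamma(p+1\pm z)=(p^2-z^2)\Gamma(p\pm z)$, we get $T(p+1)=(p+q)(p+r)T(p)$. Thus
$T(p)/\big(\Gamma(p+q)\Gamma(p+r)\big)$ has period $1$, and it suffices to show that it
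tends to $\Gamma(q+r)$ as $p\to\infty$.

Let $\rho(y)=\frac1{4\pi}|\Gamma(q+\I y)\Gamma(r+\I y)/\Gamma(2\I y)|^2$. By Stirling's
formula, $\rho(y)\sim|y|^{2q+2r-1}$ at infinity. Also $\rho(y)=O(y^2)$ at $0$, so
$\rho(y)\leq C|y|^{2q+2r-1}$ everywhere. The substitution $z=\I x\sqrt p$ and the product
formula for $\Gamma$ give
\[
\frac{T(p)}{\Gamma(p)^2p^{q+r}}=\int_\R\frac{\rho(x\sqrt p)}{p^{q+r-1/2}}
\prod_{n\geq0}\Big(1+\frac{px^2}{(p+n)^2}\Big)^{-1}dx.
\]
The sum $\sum_{n\geq0}p/(p+n)^2$ is at least $1$ and tends to $1$, and its terms tend to
$0$ uniformly. Hence the product is at most $1/(1+x^2)$ and tends to $e^{-x^2}$. By
dominated convergence, the integral tends to
$\int_\R|x|^{2q+2r-1}e^{-x^2}dx=\Gamma(q+r)$. Since
$\Gamma(p+q)\Gamma(p+r)\sim\Gamma(p)^2p^{q+r}$, this proves \eqref{eq:beta}. \qed

\end{document}
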